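\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Length--area proofs for mappings of finite distortion]
{Length--area proofs for mappings of finite distortion that are
quasiconformal in the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirviniemi, Hitruhin, Prause and Saksman showed that if a planar homeomorphism
of exponentially integrable distortion is $K$-quasiconformal in the unit disk,
then its inverse is H\"older continuous on the image of the closed disk with
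every exponent below $1/(2K)$. We give a short elementary proof, in which one
Cauchy--Schwarz inequality is used first along rays and then along circles. The
estimate along circles also gives a short proof of their theorem on the three
point condition, and lowers the exponent in that theorem from $1/2$ to $1/4$.
\end{abstract}

\maketitle

\section{Introduction}
A quasiconformal map of the unit disk $\D$ can behave very badly at the
boundary, but much of this behaviour is excluded if the map extends to the plane
with exponentially integrable distortion. Such maps and their image domains have
been studied in \cite{Guo,GKT,GX,HHPS}, among others. The purpose of this paper
is to give a simple proof of the main result of Hirviniemi, Hitruhin, Prause and
Saksman \cite{HHPS}, their bound for the modulus of continuity of the inverse.
We then apply the same tool to their first theorem on the three point condition.
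Their results on $p$-integrable distortion, rotation and cusps are not treated
here.

\subsection{Modulus of continuity for the inverse}
For a general homeomorphism of exponentially integrable distortion the sharp
local lower bound for $|f(z)-f(w)|$ has the form $\exp(-C\log^2(1/|z-w|))$, see
Herron and Koskela \cite{HK}. Quasiconformality in the disk turns this into a
power. The definitions are recalled in Section \ref{se:prereq}.

\begin{theorem}[{\cite[Theorem 3]{HHPS}}]\label{th:main}
Suppose that a planar homeomorphism $f$ has $p$-exponentially integrable
distortion for some $p>0$, and that $f|_\D$ is $K$-quasiconformal. Given
$\varepsilon>0$, there is $c>0$ for which
\[
|f(z)-f(w)|\geq c\,|z-w|^{2K(1+\varepsilon)},\qquad z,w\in\overline{\D}.
\]
\end{theorem}

The proof in \cite[Section 4]{HHPS} has four ingredients: a Beurling type
estimate for quasiconformal maps onto simply connected domains, a lower bound
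for the modulus of the paths joining two continua, the weighted modulus
inequality $M(f\Gamma)\leq M_{K_f}(\Gamma)$ for mappings of finite distortion,
and the asymptotic solution of an extremal problem for weighted moduli of rings.
The Beurling type estimate and the modulus inequality also underlie the later
work \cite{HH} on $p$-integrable distortion.

Our proof needs none of the four. Its only outside inputs are the absolute
continuity of Sobolev maps on almost all lines and the change of variables
inequality. With $d=|z-w|$, let $M$ be the largest value of $|f-f(z)|$ on the
closed disk of radius $d^{1+\varepsilon}$ about $z$. Integration along rays from
$z$ into $\D$ gives $M\gtrsim d^{2K(1+\varepsilon)^2}$, and integration along
circles about $z$ gives $|f(z)-f(w)|\gtrsim M$.

From \cite{HHPS} we keep the idea of pairing an estimate inside the disk with an
estimate on a ring of radii $d^{1+\varepsilon}$ and $d$, and the use of a
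pointwise inequality of Young type to remove the weight $K_f$. The length--area
method itself goes back to Gr\"otzsch. For its use on rays and circles with
variable distortion see Reich and Walczak \cite{RW} and \cite[Chapter 20]{AIM}.

\subsection{Three point condition}
Guo, Koskela and Takkinen \cite{GKT} showed by means of inward cusps that the
three point condition with control function $Ct\log^{1+\gamma}(1/t)$ does not
guarantee an extension of exponentially integrable distortion. The exponent was
lowered in \cite{HHPS} by removing a winding tunnel from a disk.

\begin{theorem}[{\cite[Theorem 1]{HHPS}}]\label{th:half}
For each $\gamma>0$ there is a Jordan domain $\Omega$ satisfying the three point
condition with control function $Ct\log^{\frac12+\gamma}(1/t)$, such that no
quasiconformal map of $\D$ onto $\Omega$ extends to a planar homeomorphism of
exponentially integrable distortion.
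\end{theorem}

Our example is a square with a sequence of pairs of thin rectangles attached.
Besides the estimate along circles, the proof uses only standard properties of
the quasihyperbolic metric. By folding the rectangles we obtain a stronger
statement, which appears to be new.

\begin{theorem}\label{th:quarter}
Theorem \ref{th:half} remains true with the control function
$Ct\log^{\frac14+\gamma}(1/t)$.
\end{theorem}

It was stated in \cite[Theorem 1.1]{Guo} that the control function
$Ct\log^{1/2}(1/t)$ suffices for extending the Riemann map. An error in the
proof is reported in \cite[Remark 3.4]{GX}, and a footnote in \cite{HHPS}
observes that a repair would make Theorem \ref{th:half} sharp. By Theorem
\ref{th:quarter} no repair is possible. We do not know whether $1/4$ is sharp.
The sufficient condition in \cite[Theorem 3.3]{GX} has the much smaller control
function $Ct(\log\log(e+1/t))^{s}$ with $s<1/2$.

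\section{Prerequisites}\label{se:prereq}
We write $B(z,t)$ for the open disk with centre $z$ and radius $t$, and $S(z,t)$
for its boundary. A homeomorphism $f:\C\to\C$ of class $W^{1,1}_{\rm loc}$ has
\emph{finite distortion} if
\[
|Df|^2\leq K_fJ_f\qquad\text{almost everywhere}
\]
for a measurable function $1\leq K_f<\infty$, which we take to be the least
possible. Here $|Df|$ is the operator norm and $J_f$ is the Jacobian. The
distortion is \emph{$p$-exponentially integrable} if
$e^{pK_f}\in L^1_{\rm loc}$, and \emph{exponentially integrable} if this holds
for some $p>0$. The map is \emph{$K$-quasiconformal in $\D$} if $K_f\leq K$
almost everywhere in $\D$.

For a Borel function $\rho\geq0$ we put $\|\rho\|^2=\int_\C\rho^2\,dA$. The
\emph{$\rho$-length} of an arc or a Jordan curve is the integral of $\rho$ over
it with respect to length measure. We use two textbook facts, valid for every
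homeomorphism in $W^{1,1}_{\rm loc}$. The first is absolute continuity on almost
all lines, read in polar coordinates. It shows that the $\rho$-length of
$f(\sigma)$ is at most $\int_\sigma\rho(f)|Df|\,ds$ for almost every circle
$\sigma$ about a given point, and for compact segments $\sigma$ of almost every
open ray from that point. The second is the change of variables inequality
\cite[Theorem A.35]{HeK}
\begin{equation}\label{eq:area}
\int_\C\rho(f)^2\,|J_f|\,dA\leq\|\rho\|^2 .
\end{equation}

\medskip
The rest of this section is needed only for Theorems \ref{th:half} and
\ref{th:quarter}. A bounded Jordan domain $\Omega$ satisfies the \emph{three
point condition} with an increasing control function $h$ if, for some $C\geq1$,
any $a,b\in\partial\Omega$ are joined by an arc of $\partial\Omega$ of diameter
at most $h(C|a-b|)$. Only small distances matter, and the formulas for the
control functions above are meant for small $t$.

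The \emph{quasihyperbolic metric} $k_\Omega$ is the path metric in $\Omega$ with
density $1/\dist(\cdot,\partial\Omega)$. In the disk one has
$j\leq k_\D\leq 2j$, where
\[
j(x,y)=\log\Big(1+\frac{|x-y|}{\min\{1-|x|,\,1-|y|\}}\Big),
\]
see \cite{AVV}. By Gehring and Osgood \cite[Theorem 3]{GO}, a $K$-quasiconformal
map between proper subdomains of $\C$ sends points at quasihyperbolic distance
$t$ to points at quasihyperbolic distance at most $c(K)\max\{t,t^{1/K}\}$. Hence
there is $\lambda=\lambda(K)$ such that every $K$-quasiconformal map $f$ of $\D$
onto $\Omega$ satisfies
\begin{equation}\label{eq:qh}
\lambda^{-1}k_\Omega(f(x),f(y))-1\;\leq\; j(x,y)\;\leq\;
\lambda\big(k_\Omega(f(x),f(y))+1\big).
\end{equation}

\section{Modulus of continuity for the inverse}\label{se:modulus}
In this section $f$ is as in Theorem \ref{th:main}, and
\[
I=\int_{B(0,2)}e^{pK_f}\,dA,\qquad C_0=\frac{I+4\pi}{p}.
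\]

\subsection{Estimates along rays and circles}

\begin{lemma}\label{le:la}
Let $z\in\overline\D$, $0<r<R\leq1$, $\ell>0$ and $0<\|\rho\|<\infty$.

\smallskip
{\rm (i)} Suppose that for all $\theta$ in an interval of length
$\alpha\in(0,2\pi)$ the segment $\{z+te^{i\theta}:r\leq t\leq R\}$ lies in $\D$
and its image has $\rho$-length at least $\ell$. Then
\[
\frac{\ell^2}{\|\rho\|^2}\leq\frac K\alpha\log\frac Rr .
\]

{\rm (ii)} Suppose that $R\geq er$ and that $f(S(z,t))$ has $\rho$-length at
least $\ell$ for all $r<t<R$. Then
\[
\frac{\ell^2}{\|\rho\|^2}\leq C_0\,\frac{\log(1/r)}{\log(R/r)} .
\]
\end{lemma}

\begin{proof}
Write $x=z+te^{i\theta}$, so that $dA=t\,dt\,d\theta$, and put $L=\log(R/r)$.
Since $|Df|\leq\sqrt{K_fJ_f}$, the Cauchy--Schwarz inequality and
\eqref{eq:area} give, for any measurable set $U$,
\begin{equation}\label{eq:cs}
\Big(\int_U\frac{\rho(f)|Df|}{t}\,dA\Big)^2\leq
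\|\rho\|^2\int_U\frac{K_f}{t^2}\,dA .
\end{equation}

For (i), let $U$ be the union of the segments. The integral on the left is at
least $\alpha\ell$, and the one on the right is at most $K\alpha L$.

For (ii), let $U$ be the ring $r<t<R$. The integral on the left is at least
$\int_r^R\ell\,dt/t=\ell L$. The inequality $u\leq e^u$ with
$u=pK_f-2\log(1/t)$ reads
\[
pK_f\leq t^2e^{pK_f}+2\log(1/t).
\]
As $\log(1/r)\geq L\geq1$, the integral on the right is therefore at most
\[
\frac1p\Big(I+4\pi L\log\frac1r\Big)\leq C_0L\log\frac1r .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
For $0<a<b$, let $\rho(y)=1/|y-f(z)|$ when $a<|y-f(z)|<b$, and $\rho(y)=0$
otherwise. A curve with one point at distance at most $a$ from $f(z)$ and
another at distance at least $b$ has $\rho$-length at least $\ell=\log(b/a)$,
and
\begin{equation}\label{eq:log}
\frac{\ell^2}{\|\rho\|^2}=\frac1{2\pi}\log\frac ba .
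\end{equation}
We use this choice in both parts of Lemma \ref{le:la}.

Put $\alpha=\pi/(1+\varepsilon)$ and $R=\cos(\alpha/2)$. Let $z\in\overline\D$
and $0<t\leq R$, and let $e^{i\theta}$ make an angle at most $\alpha/2$ with
$-z$ (any direction will do if $z=0$). Then $z+te^{i\theta}\in\D$, because
$|z|^2-2|z|tR+t^2$ is convex in $|z|$ and less than $1$ for $|z|=0$ and $|z|=1$.
By compactness and injectivity,
\[
m=\min\{|f(x)-f(z)|:\ z\in\overline\D,\ |x-z|=R\}>0 .
\]
For the same reason it is enough to consider $z,w\in\overline\D$ for which
$d=|z-w|>0$ is so small that $r=d^{1+\varepsilon}$ is less than both $R$ and
$d/e$. Set
\[
\delta=|f(w)-f(z)|,\qquad M=\max_{|x-z|\leq r}|f(x)-f(z)| .
\]

\emph{Rays.} The image of each segment $\{z+te^{i\theta}:r\leq t\leq R\}$ begins
within distance $M$ of $f(z)$ and ends at distance at least $m$. Lemma
\ref{le:la}(i) and \eqref{eq:log} give
\begin{equation}\label{eq:rays}
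\log\frac mM\leq\frac{2\pi K}{\alpha}\log\frac Rr
\leq2K(1+\varepsilon)^2\log\frac1d
\end{equation}
if $M<m$, and otherwise \eqref{eq:rays} is trivial.

\emph{Circles.} For $r<t<d$ the bounded open set $f(B(z,t))$ contains $f(z)$ and
a point at distance $M$ from $f(z)$, but it omits $f(w)$. So its boundary
$f(S(z,t))$ has a point within distance $\delta$ of $f(z)$ and a point at
distance at least $M$. Lemma \ref{le:la}(ii), with outer radius $d$, and
\eqref{eq:log} give
\begin{equation}\label{eq:circles}
\log\frac M\delta\leq2\pi C_0\,\frac{\log(1/r)}{\log(d/r)}
=2\pi C_0\,\frac{1+\varepsilon}{\varepsilon}
\end{equation}
if $\delta<M$, and otherwise \eqref{eq:circles} is trivial.

Adding \eqref{eq:rays} and \eqref{eq:circles} we obtain
\[
|f(z)-f(w)|\geq m\,e^{-2\pi C_0(1+\varepsilon)/\varepsilon}\,
|z-w|^{2K(1+\varepsilon)^2}.
\]
Since $\varepsilon>0$ was arbitrary, Theorem \ref{th:main} follows. \qed

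\begin{remark}
The proof also works if $f$ is defined only in a neighbourhood of
$\overline\D$. One decreases $R$ until the closure of $B(0,1+R)$ lies in this
neighbourhood, lets $I$ be the integral over that disk, and takes $d<R$.
\end{remark}

\section{Three point property}
We first deduce from Lemma \ref{le:la}(ii) that two sets which are far apart
inside $f(\D)$ cannot run side by side in the plane for too long. Then we
construct domains in which they do. Constants in $\lesssim$ and $\approx$ are
independent of the index $n$ below.

\begin{lemma}\label{le:obstruction}
Let $f$ be as in Theorem \ref{th:main} and $\Omega=f(\D)$. Let
$E_n,F_n\subset\Omega$ be nonempty compact sets, let $\Lambda_n\to\infty$ and
let $N_n\geq1$. Suppose that, in the metric $k_\Omega$, the sets $E_n$ and $F_n$
have mutual distance at least $\Lambda_n$, have diameters $o(\Lambda_n)$, and
lie within distance $N_n$ of $f(0)$. If $0<\|\rho_n\|<\infty$ and every Jordan
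curve separating $E_n$ from $F_n$ has $\rho_n$-length at least $\ell_n>0$, then
\[
\frac{\ell_n^2}{\|\rho_n\|^2}\lesssim\frac{N_n}{\Lambda_n}
\qquad\text{for large } n.
\]
\end{lemma}

\begin{proof}
Choose $z\in f^{-1}(E_n\cup F_n)$ with $\eta=1-|z|$ least possible. By symmetry
we may assume that $f(z)\in E_n$. Then $j(z,x)=\log(1+|x-z|/\eta)$ for all
$x\in f^{-1}(E_n\cup F_n)$. Put
\[
s=\frac{\Lambda_n}{3\lambda},\qquad r=\eta e^{s},\qquad R=\eta e^{2s}.
\]
By \eqref{eq:qh} we have $j(z,x)=o(s)$ on $f^{-1}(E_n)$ and $j(z,x)\geq3s-1$ on
$f^{-1}(F_n)$. For large $n$ it follows that $|x-z|<r$ on the first set and
$|x-z|\geq2R$ on the second. Thus $R\leq1$, and $f(S(z,t))$ separates $E_n$ from
$F_n$ for $r<t<R$. Finally, $\log(R/r)=s$ and
\[
\log(1/r)\leq\log(1/\eta)=j(0,z)\leq\lambda(N_n+1),
\]
so the claim follows from Lemma \ref{le:la}(ii).
\end{proof}

Both examples are squares with small corridors attached, a common device in
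quasihyperbolic geometry (see e.g.\ \cite{BDS}). A \emph{finger} is a Jordan
domain in the right half-plane, bounded by a segment of the imaginary axis and
an arc made of edges of the integer grid, together with the interior of that
segment. For each large $n$ let $T_n$ be the union of two fingers whose closures
are disjoint and lie in $B(0,10n)$. Given $0<\beta<1$, put
\[
\tau_n=\exp(-n^{1/\beta}),\qquad \phi_n(\zeta)=i2^{-n}+\tau_n\zeta,\qquad
B_n=\phi_n(B(0,10n)).
\]
Take $n_0$ so large that the doubled disks $2B_n$, $n\geq n_0$, are disjoint and
lie in $B(0,1/e)$. Define
\begin{equation}\label{eq:domain}
\Omega=Q\cup\bigcup_{n\geq n_0}\phi_n(T_n),\qquad Q=(-2,0)\times(-1,1).
\end{equation}
This is a Jordan domain, since its boundary arises from $\partial Q$ by
replacing disjoint segments with disjoint exterior arcs whose diameters tend to
zero.

\begin{lemma}\label{le:3point}
The domain \eqref{eq:domain} satisfies the three point condition with control
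function $Ch(t)$, where $h(t)=t\log^\beta(1/t)$.
\end{lemma}

\begin{proof}
On $(0,1/e)$ the function $h$ is increasing and $h(t)\geq t$. Also
$h(\tau_n)=n\tau_n$. Let $a,b\in\partial\Omega$ and $t=|a-b|<1/e$.

Suppose first that $a$ or $b$ lies in a disk $B_n$ of radius greater than $t$.
Then both lie on the arc $\partial\Omega\cap2B_n$, which follows a grid of mesh
$\tau_n$. If $t<\tau_n$, they lie on equal or adjacent edges and are joined by a
subarc of diameter $t$. If $t\geq\tau_n$, the whole arc has diameter at most
$40n\tau_n\leq40h(t)$.

Otherwise we can move $a$ and $b$, along boundary arcs of diameter at most $2t$,
to points of $\partial Q\setminus\bigcup B_n$. These points are joined by an arc
of $\partial Q$ of length at most $10t$. The corresponding arc of
$\partial\Omega$ differs from it only inside disks $B_n$ whose vertical
diameters it contains, and so has diameter $\lesssim t$.
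\end{proof}

In the next two proofs subsets of $\phi_n(T_n)$ are described in the coordinate
$\zeta=x+iy$. This changes neither $k_\Omega$ nor the ratio
$\ell^2/\|\rho\|^2$. We write $m_n=\lfloor n/\log n\rfloor$.

\subsection{Proof of Theorem \ref{th:half}}
Decreasing $\gamma$ only strengthens the claim, so we may assume that
$\beta=\frac12+\gamma<1$. In \eqref{eq:domain} take
\[
T_n=\{x+iy:\ 0\leq x<n,\ 1<|y|<3\}.
\]
Lemma \ref{le:3point} gives the three point condition. Suppose that
$\Omega=f(\D)$ with $f$ as in Theorem \ref{th:main}, for some $K$ and $p$. Let
$E_n$ and $F_n$ be the parts of the centre lines $y=2$ and $y=-2$ on which
$n/2\leq x\leq n/2+m_n$.

The distance to the boundary equals $1$ on these segments and is at most $1$
throughout $T_n$. Hence their quasihyperbolic diameters are at most $m_n=o(n)$.
A path in $\Omega$ from one to the other must reach $x=0$, so we may take
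$\Lambda_n=n/2$. The points where the centre lines leave $Q$ are within
quasihyperbolic distance $\lesssim\log(1/\tau_n)=n^{1/\beta}$ of $f(0)$, as one
sees by approaching them horizontally from the vertical midline of $Q$.
Continuing along the centre lines gives $N_n\lesssim n^{1/\beta}+n$.

Let $\rho_n$ be the characteristic function of the rectangle with horizontal
sides $E_n$ and $F_n$, so that $\|\rho_n\|^2=4m_n$. A curve separating $E_n$
from $F_n$ meets every vertical segment joining them, and so we may take
$\ell_n=m_n$. Lemma \ref{le:obstruction} now yields
\[
\frac n{\log n}\lesssim\frac{n^{1/\beta}+n}{n},
\]
which fails for large $n$ because $1/\beta<2$. \qed

\subsection{Proof of Theorem \ref{th:quarter}}
We may assume that $\beta=\frac14+\gamma<1$. The disk $B(0,10n)$ has room for
two parallel fingers of length about $n^2$, as follows. Let $\sigma_n$ be the
square wave formed by the segments
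\[
[8\nu-4,8\nu+4]\times\{(-1)^\nu n\}\quad\text{and}\quad
\{8\nu+4\}\times[-n,n],\qquad \nu\in\Z .
\]
Let $u$ be the distance to $\sigma_n$ in the maximum norm, and take
\[
T_n=\{x+iy:\ 0\leq x<8n,\ 1<u(x+iy)<3\}.
\]
This set consists of two fingers of width $2$, one on each side of $\sigma_n$,
so Lemma \ref{le:3point} applies. Suppose again that $\Omega=f(\D)$ with $f$ as
in Theorem \ref{th:main}. With $q=\lfloor n/2\rfloor$, let $E_n$ and $F_n$ be
the parts of the two centre lines $\{u=2\}$ on which $8q\leq x\leq8(q+m_n)$.

Each centre line has length $2n+8$ between $x=8\nu$ and $x=8\nu+8$. The distance
to the boundary is at least $1$ on the centre lines for $0\leq x\leq8n-1$, and
is $\lesssim1$ throughout $T_n$. Thus $E_n$ and $F_n$ have quasihyperbolic
diameters $\lesssim nm_n=o(n^2)$, and as before
$N_n\lesssim n^{1/\beta}+n^2$. The fingers meet the line $x=8\nu$ only where
$|y-(-1)^\nu n|<3$. A path in a finger from $x=8q$ to $x=0$ therefore has length
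at least $q(2n-6)$, and we may take $\Lambda_n\approx n^2$.

Each of the disjoint rectangles
\[
[8\nu+2,8\nu+6]\times[2-n,n-2],\qquad q\leq\nu<q+m_n,
\]
has one vertical side on $E_n$ and the other on $F_n$. Let $\rho_n$ be the
characteristic function of their union. A separating curve meets every
horizontal cross-section of every rectangle, so we may take $\ell_n=m_n(2n-4)$,
and $\|\rho_n\|^2=4\ell_n$. Lemma \ref{le:obstruction} yields
\[
\frac{n^2}{\log n}\lesssim\frac{n^{1/\beta}+n^2}{n^2},
\]
which fails for large $n$ because $1/\beta<4$. \qed

\end{document}
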